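\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Dc}{\mathcal D}
\newcommand{\vr}{{\rm v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Wt}{\widetilde W}
\newcommand{\mf}{\mathfrak m}
\newcommand{\1}{\mathbf 1}

\title{Super-hedging duality for path-dependent options\\ with price impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the almost sure super-hedging price of every uniformly continuous path-dependent covered option in a multi-asset market with permanent price impact. Strategies are only required to have bounded measurable coefficients and to satisfy a gamma constraint. The dual problem controls a martingale, whose volatility is penalized, together with a second process that pursues it and on which the payoff is evaluated. For European, Asian and standard lookback options, this reduces to the penalized martingale problem studied by Bouchard and Tan. For knock-out options and options with intermediate fixings, the price can be strictly larger. We deduce that the replication price is unique and, for Lipschitz payoffs of Asian type, that the associated second order forward backward SDE has at most one solution.
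\end{abstract}

\section{Introduction and notations}

In the model of permanent price impact of \cite{AL,Lo,BLZ1}, the number of stocks held $Y$, the stock price $X$ and the book value $V$ of the portfolio evolve according to
\[
dY=a\,dW+b\,dt,\qquad dX=\mu\,dt+\sigma\,dW+f(X)\,dY,\qquad dV=Y\,dX+\tfrac12a^2f(X)\,dt .
\]
The trader chooses $(a,b)$, and $f>0$ is the impact function. An option is {\sl covered} if the premium and the payoff can be paid in cash and in stocks at their market value. Hedging it then means achieving $V_T\ge \Phi(X)$, almost surely. The strategy changes the volatility of $X$, so that different strategies lead to mutually singular laws for the price.

For one asset, Markovian coefficients and $\Phi(X)=g(X_T)$, the minimal capital was characterized by a fully nonlinear PDE in \cite{BLZ2,BLSZ}. It was found in \cite{BLSZ} to be
\begin{equation}\label{eq:old}
\vr_\circ:=\sup_\beta\E\Big[\Phi(M)-\int_0^T\frac{(\beta_t-\sigma_t(M))^2}{2f(M_t)}\,dt\Big],\qquad M=x_0+\int_0^\cdot\beta_t\,dW_t .
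\end{equation}
Bouchard and Tan \cite{BT} studied \eqref{eq:old} for smooth path-dependent data. They showed that an optimizer generates a perfect hedge, in a relaxed class of strategies. They also observed that the elementary inequality goes in an unusual direction: $\vr_\circ$ is an {\sl upper} bound for the cost of a perfect hedge. It does not say whether a cheaper hedge exists.

To our knowledge, this question has only been answered in the one-dimensional Markovian case. The proofs follow \cite{CST} and require $a$, or the gamma of the portfolio, to be an It\^o process with regular coefficients. Restrictions of the same kind appear in the second order target problems and BSDEs of \cite{ST,CSTV}. The non-Markovian duality of \cite{STZ} avoids them by changing the problem: the almost sure constraint is replaced by a quasi-sure one.

In this paper, we solve the almost sure problem, for any number of assets and any payoff that is uniformly continuous in the supremum norm. The answer is not \eqref{eq:old} in general. In dimension one, the super-hedging price is
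\begin{equation}\label{eq:new}
\vr=\lim_{N\to\infty}\ \sup_{\beta,\ \nu\ge N}\E\Big[\Phi(Z)-\int_0^T\frac{(\beta_t-\sigma_t(Z))^2}{2f(M_t)}\,dt\Big],\qquad dZ_t=\nu_t(M_t-Z_t)\,dt,
\end{equation}
where $Z$ starts from $x_0$ and has to end close to $M_T$. The process $Z$ pursues the martingale at a controlled speed. For large $N$, the two are close most of the time. During short bursts, however, $Z$ can follow some excursions of $M$ and ignore others.

To understand \eqref{eq:new}, note that an almost sure inequality survives any equivalent change of measure. The hedge must therefore work when a strong drift pushes $X$ toward some target $M$. Against such a fast move, the bounded rate $b$ is of no use and the trader can only react through his gamma, which is bounded by $1/f$. This bound gives a sign to the gain he can make while $X$ moves toward $M$, however irregular the gamma is. This leads to the lower bound.

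The upper bound is the harder part. We treat the value of a discretized dual problem as a function $u(t,z,m)$ of both $Z$ and $M$. We encode the portfolio as an affine function of $m$, and choose the gamma so as to keep this function above $u(t,X_t,\cdot)$.

The duality has three consequences. First, $\vr=\vr_\circ$ for European, Asian and standard lookback options. Second, $\vr>\vr_\circ$ can occur as soon as the contract forces the delta to jump. The claim $X_{t_1}$, with $0<t_1<T$, costs $x_0+f/2$ and not $x_0$, and knock-out options also produce a gap. Such payoffs are outside the assumptions of \cite{BT}. Third, all perfect hedges of a claim start from the same capital, and the perfect hedge is unique for Lipschitz data of Asian type. This extends the uniqueness discussed in \cite{BT} to the path-dependent case, with no smoothness of the value function.

We work with the linear impact model, not with the abstract one-dimensional coefficients of \cite{BLSZ,BT}. We do not claim that the primal or the dual value is attained.

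Several tools come from earlier work. Smoothing a supersolution to obtain a hedge goes back to \cite{Kr} and is used in \cite{BLZ2}. Subtracting a primitive of the gamma bound is the usual face-lifting device, see \cite{BLZ2,BT}. Paths are discretized along exit times as in \cite{DS}, and the discretized problem is a gambling problem in the sense of \cite{DSa}. Martingales that stay close to the price appear in dualities for transient or temporary impact, see \cite{BD,BDHN}. In those works, the payoff is written on an unaffected price and there is no pursuit dynamics.

\medskip
{\bf Notations.} $\mathrm{(i)}$ The process $W$ is a $d$-dimensional Brownian motion under $\P$, and we use its completed filtration. A {\sl step process} is bounded and constant on the intervals of a deterministic grid, its value on each interval being a Borel function of the Brownian path up to the left endpoint.

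$\mathrm{(ii)}$ We denote by $\|\cdot\|$ the supremum norm on $C([0,T];\R^d)$, and by $x_{t\wedge\cdot}$ the path $x$ stopped at $t$. For matrices, $A:B={\rm Tr}(A^\top B)$. For a process, $\|\beta\|_2^2:=\E\int_0^T|\beta_t|^2dt$. Finally, $\varpi$ is a fixed concave modulus of continuity.

\section{Dual formulation and super-hedging}

\subsection{Primal hedging problem}

We fix $x_0\in\R^d$. The following conditions are in force throughout.
\begin{enumerate}[\rm (H1).]
\item $f=(D^2\psi)^{-1}$, where $\psi\in C^4(\R^d)$ has bounded derivatives of orders $2$ to $4$ and $D^2\psi\ge\kappa I$ for some $\kappa>0$.
\item The matrix $\sigma_t(x)$ and the vector $\mu_t(x,a)$ are measurable and non-anticipative in the path $x$. The map $\sigma$ is bounded, has a bounded inverse, is Lipschitz in $x$, and satisfies $|\sigma_t(x_{s\wedge\cdot})-\sigma_s(x)|\le\varpi(t-s)$ for $s\le t$. When the matrix $a$ stays in a bounded set, $\mu$ is bounded and Lipschitz in $(x,a)$.
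\item $|\Phi(x)-\Phi(x')|\le\varpi(\|x-x'\|)$ for all continuous paths $x,x'$.
\end{enumerate}
In particular, $|\Phi(x)|\le C_\Phi(1+\|x\|)$ for some $C_\Phi\ge1$.

A strategy consists of constants $(V_0,Y_0)\in\R\times\R^d$ and of bounded progressively measurable processes $(a,b)$ with values in $\R^{d\times d}\times\R^d$. It defines $(X,Y,V)$ through $X_0=x_0$ and
\begin{equation}\label{eq:model}
\begin{gathered}
dY_t=a_t\,dW_t+b_t\,dt,\qquad dX_t=\mu_t(X,a_t)\,dt+\sigma_t(X)\,dW_t+f(X_t)\,dY_t,\\
dV_t=Y_t\cdot dX_t+\tfrac12\,a_t:f(X_t)a_t\,dt .
\end{gathered}
\end{equation}
The volatility of $X$ is $\alpha_t:=\sigma_t(X)+f(X_t)a_t$.

\begin{definition}
A strategy is {\sl admissible} if $\alpha$ is invertible, its gamma $\gamma:=a\alpha^{-1}$ is bounded and, for some $\iota>0$,
\[
z\cdot\gamma_tz\le z\cdot f(X_t)^{-1}z-\iota|z|^2\qquad\mbox{for all }z\in\R^d,\ t\le T .
\]
It {\sl super-hedges} $\Phi$ if $V_T\ge\Phi(X)$ a.s., and {\sl replicates} $\Phi$ if $V_T=\Phi(X)$ a.s. The super-hedging price $\vr$ is the infimum of $V_0$ over admissible strategies that super-hedge $\Phi$.
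\end{definition}

The bounds may depend on the strategy, and $\gamma$ need not be continuous or symmetric.

\begin{remark}
$\mathrm{(i)}$ If $d=1$, (H1) holds for any $f\in C_b^2$ with $\inf f>0$. The model of \cite{BLZ2} is obtained by including $a\sigma f'$ in $\mu$. If $d\ge2$, (H1) covers constant symmetric positive definite cross-impact matrices. In general, it says that an order $y$ moves $\nabla\psi(X)$ by $y$, in whatever sequence the assets are traded.

$\mathrm{(ii)}$ The boundedness of $\gamma$ excludes $\alpha\equiv0$. Otherwise, $a=-f^{-1}\sigma$ and $b=-f^{-1}\mu$ would freeze the price and make $V$ increase, which is an arbitrage.
\end{remark}

\subsection{The dual problem}

Let $\beta$ be an $\R^{d\times d}$-valued progressively measurable process with $\|\beta\|_2<\infty$. Let $\nu\ge0$ be a bounded progressively measurable scalar process. Set
\begin{equation}\label{eq:MZ}
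dM_t=\beta_t\,dW_t,\qquad dZ_t=\nu_t(M_t-Z_t)\,dt,\qquad M_0=Z_0=x_0 .
\end{equation}
For a path $x$ and a point $m$, let $G_t(x,m,\beta):=\frac12(\beta-\sigma_t(x)):f(m)^{-1}(\beta-\sigma_t(x))$. We define
\[
J(\beta,\nu):=\E\Big[\Phi(Z)-\int_0^TG_t(Z,M_t,\beta_t)dt\Big],\qquad
J_\circ(\beta):=\E\Big[\Phi(M)-\int_0^TG_t(M,M_t,\beta_t)dt\Big].
\]

\begin{definition}
For $N\ge1$, $\Dc_N$ is the set of pairs $(\beta,\nu)$ such that $\nu\ge N$ and $\E|M_T-Z_T|\le1/N$. We set
\[
\vr_\infty:=\lim_{N\to\infty}\ \sup_{\Dc_N}J,\qquad \vr_\circ:=\sup_\beta J_\circ(\beta).
\]
\end{definition}

The limit exists because the sets $\Dc_N$ decrease. It is finite by Lemma \ref{lem:apriori} below.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Under {\rm (H1)-(H3)}, one has $\vr=\vr_\infty$. The price is unchanged if gammas are required to be symmetric.
\end{theorem}

To compare $\vr$ with $\vr_\circ$, we use two further conditions. In them, $\mf$ is a finite measure on $[0,T]$, $\|x\|_\mf:=\int|x_t|\,\mf(dt)$, and $\chi_1,\dots,\chi_l$ are convex functions on $\R^d$, with $l\ge0$:
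\begin{align}
|\sigma_t(x)-\sigma_t(x')|&\le C\big(|x_t-x'_t|+\|x-x'\|_\mf\big),\label{eq:sigma}\\
\Phi(x)-\Phi(x')&\le\varpi\Big(|x_T-x'_T|+\|x-x'\|_\mf+\sum_{i\le l}\big(\max_t\chi_i(x_t)-\max_t\chi_i(x'_t)\big)^+\Big).\label{eq:Phi}
\end{align}

\begin{theorem}\label{thm:second}
Let {\rm (H1)-(H3)} hold.
\begin{enumerate}[\rm (i)]
\item One has $\vr\ge\vr_\circ$, with equality if \eqref{eq:sigma}-\eqref{eq:Phi} hold for an atomless $\mf$.
\item Every admissible strategy that replicates $\Phi$ satisfies $V_0=\vr=\vr_\circ$.
\item If \eqref{eq:sigma}-\eqref{eq:Phi} hold with $\mf$ the Lebesgue measure, $l=0$ and $\varpi$ linear in \eqref{eq:Phi}, then at most one admissible strategy replicates $\Phi$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:Phi} covers Lipschitz European and continuously monitored Asian payoffs, as well as Lipschitz payoffs that increase with running maxima and decrease with running minima. In the next two examples, $d=1$ and $f,\sigma$ are positive constants. The computations are in Section \ref{sec:examples}.

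\begin{example}[A fixing before maturity]\label{ex:fixing}
Let $\Phi(x)=x_{t_1}$ with $0<t_1<T$. Then $\vr_\circ=x_0$ and $\vr=x_0+f/2$. The difference is the cost of liquidating one share.
\end{example}

\begin{example}[An up-and-out put]\label{ex:barrier}
Let $x_0=0$, $\lambda>0$ and $\Phi(x)=\min\{x_T^-,\ f(1-\max_tx_t/\lambda)^+\}$. Then $\vr_\circ\le\lambda$ and $\vr\ge f/8-\sigma^2T/(2f)$. There is a gap if $4\sigma^2T<f^2$ and $\lambda$ is small.
\end{example}

By Theorem \ref{thm:second}(ii), no admissible strategy replicates a claim with a gap.

\section{Study of the dual optimal control problem}

In this section, $C$ depends only on the data. We set
\[
\vs_t(x):=f(x_t)^{-1}\sigma_t(x),\qquad \ell_t(x):=\tfrac12\,\sigma_t(x):\vs_t(x).
\]
Both are bounded and Lipschitz in $x$. It is convenient to replace $J$ by
\[
I(\beta,\nu):=\E\Big[\Phi(Z)-\psi(M_T)+\psi(x_0)+\int_0^T\big(\vs_t(Z):\beta_t-\ell_t(Z)\big)dt\Big].
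\]
By It\^o's formula for $\psi(M)$, the same expression with $M$ in place of $Z$ equals $J_\circ(\beta)$.

\subsection{A-priori estimates}

\begin{lemma}\label{lem:apriori}
Let $\nu\ge N\ge1$ and $R:=M-Z$.
\begin{enumerate}[\rm (i)]
\item $Z_t$ lies in the convex hull of $\{M_s,\ s\le t\}$, and
\[
\E|R_t|^2\le\int_0^te^{-2N(t-s)}\E|\beta_s|^2ds,\qquad 2\,\E\int_0^T\nu_t|R_t|^2dt\le\|\beta\|_2^2 .
\]
If $|\beta|\le K$, then $\E\|R\|^4\le C_K/N$.
\item For stopping times $\tau_0\le\dots\le\tau_n\le T$, one has $\E\sum_i|Z_{\tau_{i+1}}-Z_{\tau_i}|^2\le C\|\beta\|_2^2$.
\item $\max(I,J)\le C-\frac\kappa4\|\beta\|_2^2$ and $|I-J|\le CN^{-1/2}(1+\|\beta\|_2^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Solving \eqref{eq:MZ} shows that $Z_t$ is a weighted average of the past of $M$. The next two bounds follow from It\^o's formula, since $dR=-\nu R\,dt+\beta\,dW$. If $|\beta|\le K$, the same formula gives $\E|R_t|^{2j}\le C_{K,j}N^{-j}$ for all integers $j$. Then, by the Burkholder-Davis-Gundy inequality,
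\[
\E\|R\|^4\le C_K\,\E\int_0^T|R_t|^2dt+C_K\Big(\E\int_0^T|R_t|^6dt\Big)^{1/2}\le C_K/N .
\]

(ii) Fix $s\le t$, and set $\Delta:=|Z_t-Z_s|$ and $D:=\sup_{[s,t]}|M-M_s|$. Suppose that $D<\Delta/8$. The part of the curve $(Z_r)_{r\in[s,t]}$ outside the ball of center $M_s$ and radius $\Delta/4$ has length at least $\Delta/2$. On this part, $|R|\ge\Delta/8$. Hence $\int_s^t\nu|R|^2dr=\int_s^t|R|\,|dZ|\ge\Delta^2/16$. In all cases,
\[
\Delta^2\le64D^2+16\int_s^t\nu_r|R_r|^2dr .
\]
We sum over the intervals and use Doob's inequality and (i).

(iii) The first bound follows from $\|Z\|\le\|M\|$, the linear growth of $\Phi$ and $D^2\psi\ge\kappa I$. For the second, expanding $G$ gives $|I-J|\le C\,\E\int_0^T|R_t|(1+|\beta_t|)dt$, and we use (i).
\end{proof}

Set $\tilde\vr_N:=\sup_{\Dc_N}I$. The control $(0,N)$ belongs to $\Dc_N$ and has value at least $-C$. By (iii), the suprema of $I$ and $J$ can be restricted to $\|\beta\|_2\le C$, and $\tilde\vr_N\to\vr_\infty$. Moreover,
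\begin{equation}\label{eq:epsbound}
\sup_{\Dc_N}\big(I+\eps\|\beta\|_2^2\big)\le\tilde\vr_N+C\eps\qquad\mbox{for }0<\eps\le\kappa/8 .
\end{equation}

\subsection{A discretized problem and its dynamic programming principle}

Fix $N\ge1$, $\eps\in(0,\kappa/8]$ and $\delta\in(0,1/4]$. Set
\[
\psi_\eps:=\psi-\eps|\cdot|^2,\qquad n:=\lceil\delta^{-3}\rceil,\qquad\Lambda:=\delta^{-2}.
\]
We write $C_\eps$ for constants that may depend on $\eps$, and $C_\delta$ for those that may depend on $(N,\eps,\delta)$. Let $C_*$ be the constant of Lemma \ref{lem:exit} in the Appendix. It depends only on $\eps$ and the data.

A {\sl record} of length $k\le n$ is a family $\pi=(t_i,\xi_i)_{0\le i\le k}$ with $0=t_0<\dots<t_k<T$, $\xi_0=x_0$ and $|\xi_i-\xi_{i-1}|\le4\delta$. We denote by $\hat\pi$ its linear interpolation, kept constant after $t_k$. We denote by $B_\pi$ the open ball of center $\xi_k$ and radius $4\delta$, and by $\pi_0$ the record of length $0$.

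A {\sl state} is a tuple $(\pi,t,z,m)$ with $t\in[t_k,T]$, $z\in\overline B_\pi$ and $m\in\R^d$. In any state, a player may stop and receive
\[
g(\pi,t,z,m):=\begin{cases}
\Phi(\hat\pi)-\int_t^T\ell_r(\hat\pi)dr-\Lambda|m-z|-\psi_\eps(m)&\mbox{if }k<n,\\[1mm]
2C_*(1+\|\hat\pi\|)-\psi_\eps(m)&\mbox{if }k=n.
\end{cases}
\]
If $k<n$, the player may instead make one of three moves.
\begin{itemize}
\item {\sl Run.} Choose a matrix $\beta$, a number $\nu\ge N$, a time $s\in(t,T]$ and an open ball $O\ni m$. Starting from $(z,m)$, the pair $(Z,M)$ follows \eqref{eq:MZ} until the first time $\tau$ at which $\tau=s$, $M\notin O$ or $Z\notin B_\pi$. The reward is $\int_t^\tau(\vs_r(\hat\pi):\beta-\ell_r(\hat\pi))dr$, and the new state is $(\pi,\tau,Z_\tau,M_\tau)$.
\item {\sl Shift.} Replace $z$ by any $z'\in\overline B_\pi$. The reward is $-\Lambda|z'-z|$.
\item {\sl Record.} If $t_k<t<T$ and $|z-\xi_k|\ge\delta$, append $(t,z)$ to $\pi$. There is no reward.
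\end{itemize}
Shifts are only there to make the value Lipschitz in $z$.

Let $u_0:=g$. Let $u_{j+1}$ be the maximum of $g$ and of the supremum of $\E[\mbox{reward}+u_j(\mbox{new state})]$ over all moves, runs being restricted to $|\beta|+\nu\le N+j$. This is a discrete time control problem with Borel data. By \cite[Propositions 7.47, 7.48 and 7.50]{BS}, each $u_j$ is upper semianalytic and the suprema are attained, up to any prescribed error, by universally measurable selections.

The sequence $(u_j)$ is non-decreasing, and we call $u$ its limit. Records are bounded and $D^2\psi_\eps\ge\frac34\kappa I$. By induction, $u_j\le C_\delta(1+T-t)-\psi_\eps(m)$. Therefore
\begin{equation}\label{eq:ubound}
-C_\delta(1+|m|)\le u(\pi,t,z,m)+\psi_\eps(m)\le C_\delta .
\end{equation}
By monotone convergence,
\begin{equation}\label{eq:DPP}
u\ge g\qquad\mbox{and}\qquad u(\mbox{state})\ge\E[\mbox{reward}+u(\mbox{new state})]\quad\mbox{for every move.}
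\end{equation}

\begin{proposition}\label{prop:compare}
For fixed $N$ and $\eps$,
\[
\limsup_{\delta\to0}\big(\psi_\eps(x_0)+u(\pi_0,0,x_0,x_0)\big)\le\tilde\vr_N+C\eps .
\]
\end{proposition}

\begin{proof}
Take a policy with a bounded number of moves and bounded controls whose expected total reward $\mathcal R$ is at least $u(\pi_0,0,x_0,x_0)-\delta$. Then $\mathcal R\ge-C$. Realize its runs with the increments of $W$, and use $(\beta,\nu)=(0,N)$ after it stops. This defines a control $(\beta,\nu)$, and hence $(M,Z)$ through \eqref{eq:MZ}, without shifts.

Let $\Omega_n$ be the event that the final record has length $n$. Let $\Sigma$ be the total length of the shifts. Outside $\Omega_n$, we add to it the final value of $|m-z|$. Between two shifts, the difference $e$ between $Z$ and the variable $z$ of the player solves $\dot e=-\nu e$. Hence $|e|\le\Sigma$, and every record of the player satisfies $\|\hat\pi\|\le\|M\|+\Sigma$. The total reward is therefore at most
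\[
C_\eps\Big(1+\|M\|+\Sigma+\int_0^T|\beta_t|dt\Big)-\Lambda\Sigma-\psi_\eps(M_T).
\]
For small $\delta$, it follows that
\begin{equation}\label{eq:gamebound}
\|\beta\|_2^2+\Lambda\,\E\Sigma\le C_\eps .
\end{equation}

On $\Omega_n\cap\{\Sigma\le\delta/4\}$, the process $Z$ moves by at least $\delta/2$ between any two of the $n+1$ consecutive recording times. By Lemma \ref{lem:apriori}(ii) and \eqref{eq:gamebound},
\[
\P[\Omega_n]\le C_\eps\Big(\frac1{\Lambda\delta}+\frac1{n\delta^2}\Big)\le C_\eps\delta .
\]
Outside $\Omega_n$, we have $|M_T-Z_T|\le\Sigma$ and $\|Z_{t\wedge\cdot}-\hat\pi^t\|\le8\delta+\Sigma$ for all $t$, where $\pi^t$ is the record at time $t$. Thus
\[
\E|M_T-Z_T|\le\E\Sigma+2\,\E[\|M\|\1_{\Omega_n}]\le C_\eps\sqrt\delta,
\]
and $(\beta,\nu)\in\Dc_N$ for small $\delta$.

We now replace $\hat\pi$ by $Z$ in the rewards. Outside $\Omega_n$, we use (H3) and the fact that $\vs$ and $\ell$ are bounded and Lipschitz. On $\Omega_n$, we use linear growth and the Cauchy-Schwarz inequality. Since $\E|M_T|^2=|x_0|^2+\|\beta\|_2^2$, we obtain
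\[
\psi_\eps(x_0)+\mathcal R\le I(\beta,\nu)+\eps\|\beta\|_2^2+\varpi(C_\eps\delta)+C_\eps\sqrt\delta .
\]
We conclude with \eqref{eq:epsbound}.
\end{proof}

\subsection{Monotonicity and concavity of $u$}

We fix a record $\pi$ of length $k<n$ and omit it from the arguments of $u$.

\begin{proposition}\label{prop:shape}
For $t\in[t_k,T)$, $z\in B_\pi$ and $m\in\R^d$, the limit $u^+(t,z,m):=\lim_{s\downarrow t}u(s,z,m)$ exists and has the following properties.
\begin{enumerate}[\rm (a)]
\item It is $\Lambda$-Lipschitz in $z$ and, for $t<s\le T$,
\[
u(t,z,m)\ge u^+(t,z,m)\ge u(s,z,m)-C_\delta(1+|m|)(s-t).
\]
\item It is concave in $m$.
\item $u^+(t,z,m)\ge u^+(t,z',m)$ if $z'\in B_\pi$ lies on the segment $[z,m]$.
\item For every matrix $\beta$, the function $\varphi(t,x):=u^+(t,x,x)$ satisfies, in the sense of distributions on $(t_k,T)\times B_\pi$,
\[
\partial_t\varphi+\tfrac12\beta\beta^\top:D^2\varphi+\vs_t(\hat\pi):\beta-\ell_t(\hat\pi)\le0 .
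\]
\end{enumerate}
\end{proposition}

\begin{proof}
Each claim is \eqref{eq:DPP} for suitable moves.

(a) Shifts give the Lipschitz bound. Alternate short runs with $(\beta,\nu)=(0,N)$ and shifts back to $z$. This shows that $t\mapsto u(t,z,m)-C_\delta(1+|m|)t$ is non-increasing. Hence $u^+$ exists and satisfies (a). It is right-continuous in $t$, and differs from $u$ for at most countably many $t$.

(b) Let $m=\lambda m_1+(1-\lambda)m_2$ with $\lambda\in(0,1)$ and $m_1\ne m_2$. Run with $\nu=N$ and $\beta=j(m_2-m_1)e_1^\top$, where $e_1$ is a unit vector and $O$ is the ball with diameter $[m_1,m_2]$. The duration is positive and its expectation is of order at most $j^{-2}$. As $j\to\infty$, the expected reward tends to $0$, $Z_\tau$ tends to $z$, and $M_\tau$ equals $m_1$ or $m_2$ with limiting probabilities $\lambda$ and $1-\lambda$. Thus
\[
u(t,z,m)\ge\lambda u^+(t,z,m_1)+(1-\lambda)u^+(t,z,m_2).
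\]
We then take right limits in $t$.

(c) If $z'\ne m$, a run with $\beta=0$ and large $\nu$ brings $z$ to $z'$ in an arbitrarily short time. So $u(t,z,m)\ge u^+(t,z',m)$, and we take right limits. The case $z'=m$ follows by continuity.

(d) Start from $z=m=x$. Run until time $t+s$, with a small ball $O$ centered at $x$ and relatively compact in $B_\pi$. Since $Z$ stays in $\overline O$, the time $\tau$ does not depend on $\nu$. Then shift $Z_\tau$ to $M_\tau$. The expected cost of this shift tends to $0$ as $\nu\to\infty$, so that
\[
u(t,x,x)\ge\E\Big[u(\tau,M_\tau,M_\tau)+\int_t^\tau\big(\vs_r(\hat\pi):\beta-\ell_r(\hat\pi)\big)dr\Big].
\]
Moreover, $\P[\tau<t+s]=o(s)$, locally uniformly in $x$. Integrate against a non-negative test function, transfer the Gaussian semigroup onto it, divide by $s$ and let $s\to0$. This gives (d), because $u(t,x,x)=\varphi(t,x)$ almost everywhere.
\end{proof}

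\section{Proof of Theorem \ref{thm:main}}

\subsection{The key ingredient}

Given an admissible strategy, we define
\[
P_t:=\nabla\psi(X_t)-Y_t,\qquad A_t(m):=V_t-\psi(X_t)-P_t\cdot(m-X_t),\quad m\in\R^d .
\]
The affine function $A_t$ describes the portfolio, and $V_t=A_t(X_t)+\psi(X_t)$. By It\^o's formula,
\[
dP_t=\vs_t(X)\,dW_t+\mu^P_t\,dt,\qquad \mu^P_t:=f(X_t)^{-1}\mu_t(X,a_t)+\tfrac12D^3\psi(X_t)[\alpha_t\alpha_t^\top].
\]
Therefore
\begin{equation}\label{eq:P}
dP_t=\Theta_t\,dX_t+c_t\,dt,\qquad\Theta:=f^{-1}-\gamma=\vs\alpha^{-1},\qquad c:=\mu^P-\Theta(\mu+fb).
\end{equation}
The processes $\Theta$, $c$ and $\alpha^{-1}$ are bounded, and $z\cdot\Theta z\ge\iota|z|^2$.

Conversely, any bounded $(\Theta,c)$ with this coercivity determines an admissible $(a,b)$, through
\begin{equation}\label{eq:feedback}
\alpha=\Theta^{-1}\vs,\qquad a=f^{-1}\alpha-\vs,\qquad \mu+fb=\Theta^{-1}(\mu^P-c).
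\end{equation}
If $(\Theta,c)$ is a Lipschitz feedback of the paths of $(X,P)$, these formulas give an SDE for $(X,P)$ with Lipschitz coefficients. It has a unique strong solution, which does not depend on $V_0$.

From $a=f^{-1}(\alpha-\sigma)$, we get $\frac12a:fa=\frac12\alpha:f^{-1}\alpha-\vs:\alpha+\ell$. It\^o's formula then gives $dA_t(0)=X_t\cdot dP_t+\ell_t(X)dt$. Hence, for any It\^o process $M$ with volatility $\beta$,
\begin{equation}\label{eq:key}
dA_t(M_t)=(X_t-M_t)\cdot dP_t-P_t\cdot dM_t+\big(\ell_t(X)-\vs_t(X):\beta_t\big)dt .
\end{equation}
If $X$ moves toward $M$, the first term has a sign, by \eqref{eq:P}. The next lemma uses this. In it and in Section \ref{sec:lower}, constants may depend on the strategy.

\begin{lemma}\label{lem:steer}
Fix an admissible strategy and step processes $\beta$ and $\nu\ge0$.
\begin{enumerate}[\rm (i)]
\item There are a probability $\Q\sim\P$ and a $\Q$-Brownian motion $\Wt$ such that, when $(\beta,\nu,M,Z)$ is built from $\Wt$,
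\[
dX_t=\nu_t\rho_t\,dt+\alpha_t\,d\Wt_t,\qquad \rho:=M-X .
\]
\item Assume that the strategy super-hedges $\Phi$, and that $\beta=0$ on $[T-\eta,T]$. Let $\Q_j$ be the measure obtained by setting $\nu=j$ on this interval. Then
\begin{multline*}
V_0+C\eta\ \ge\ \limsup_{j\to\infty}\E^{\Q_j}\Big[\Phi(X)-\psi(M_T)+\psi(x_0)\\
+\int_0^T\big(\vs_t(X):\beta_t-\ell_t(X)+\iota\nu_t|\rho_t|^2-C|\rho_t|\big)dt\Big],
\end{multline*}
where $C$ does not depend on $(\beta,\nu,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We solve
\[
\Wt=W-\int_0^\cdot\vartheta_t\,dt,\qquad\vartheta:=\alpha^{-1}\big(\nu(M-X)-\mu-fb\big).
\]
On each interval of the grid, $\beta$ and $\nu$ are already determined and $M$ is affine in $\Wt$. So this is a linear equation for $\Wt$. By Gronwall's lemma, $|\vartheta|$ is bounded by a constant times $1+\|W\|+\|X\|$, which has Gaussian tails. Novikov's condition therefore holds on short intervals, and Girsanov's theorem defines $\Q$.

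(ii) Under $\Q_j$, we have $d\rho=-\nu\rho\,dt+(\beta-\alpha)d\Wt$ and $dP=(\nu\Theta\rho+c)dt+\vs\,d\Wt$. Both processes have moments of all orders. Taking expectations in \eqref{eq:key} gives
\[
\E^{\Q_j}[A_T(M_T)]=V_0-\psi(x_0)-\E^{\Q_j}\int_0^T\big(\nu\,\rho\cdot\Theta\rho+\rho\cdot c+\vs(X):\beta-\ell(X)\big)dt .
\]
Since $\Q_j\sim\P$, we also have $A_T(M_T)\ge\Phi(X)-\psi(X_T)-P_T\cdot\rho_T$.

It remains to control the terminal terms. The restriction of $\Q_j$ to time $T-\eta$ does not depend on $j$. So there is a constant $K$, independent of $j$, such that
\begin{equation}\label{eq:last}
|\rho_t|_{L^2(\Q_j)}\le Ke^{-j(t-T+\eta)}+Cj^{-1/2}\qquad\mbox{for }t\in[T-\eta,T].
\end{equation}
Integrating the equation of $P$ gives $|P_T|_{L^2(\Q_j)}\le K'+C\eta\sqrt j$, with $K'$ independent of $j$. Hence $\limsup_j\E^{\Q_j}|P_T\cdot\rho_T|\le C\eta$. Finally, $\E^{\Q_j}|\psi(X_T)-\psi(M_T)|\to0$ by \eqref{eq:last}.
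\end{proof}

\subsection{The lower bound}\label{sec:lower}

Fix an admissible strategy that super-hedges $\Phi$. Take a nearly optimal element of $\Dc_N$ with $\|\beta\|_2\le C$, and approximate it in $L^2$ by step processes, keeping the bounds on $\nu$. The process $Z$ then converges uniformly in probability, and $I$ converges. We can thus find step processes $\beta$ and $\nu\ge N$, and some $\eta\le1/N$, such that
\[
\|\beta\|_2\le C,\qquad\beta=0\mbox{ on }[T-\eta,T],\qquad\E|M_{T-\eta}-Z_{T-\eta}|\le\frac2N,\qquad I(\beta,\nu)\ge\tilde\vr_N-\frac1N .
\]
Setting $\nu=j\ge N$ on $[T-\eta,T]$ changes $Z$ by at most $|M_{T-\eta}-Z_{T-\eta}|$. It therefore changes $I$ by at most $\varpi(2/N)+C/N$.

Under $\Q_j$, the process $e:=X-Z$ solves $de=-\nu e\,dt+\alpha\,d\Wt$ with $e_0=0$. The proof of Lemma \ref{lem:apriori}(i) gives
\[
\E^{\Q_j}\|X-Z\|^4+\E^{\Q_j}\int_0^T|\rho_t|^2dt\le C/N,
\]
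uniformly in $j$. In Lemma \ref{lem:steer}(ii), we drop the non-negative term $\iota\nu|\rho|^2$ and replace $X$ by $Z$. This yields
\[
V_0\ge\tilde\vr_N-C\big(N^{-1/4}+\varpi(CN^{-1/4})\big).
\]
Letting $N\to\infty$, we obtain $\vr\ge\vr_\infty$.

\subsection{Construction of the hedging strategy}

We fix $(N,\eps,\delta)$ and prove that
\begin{equation}\label{eq:upper}
\vr\le\psi_\eps(x_0)+u(\pi_0,0,x_0,x_0)+C_\eps\delta+\varpi(4\delta),
\end{equation}
using only symmetric gammas. By Proposition \ref{prop:compare}, letting $\delta\to0$, then $\eps\to0$, then $N\to\infty$ gives $\vr\le\vr_\infty$. This will complete the proof of Theorem \ref{thm:main}.

The trader keeps a record of the actual price. If the current record has length $k$, then $t_{k+1}$ is the first time after $t_k$ at which $|X-\xi_k|=2\delta$, and $\xi_{k+1}:=X_{t_{k+1}}$ if $t_{k+1}<T$. The current record always satisfies
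\begin{equation}\label{eq:close}
\|X_{t\wedge\cdot}-\hat\pi\|\le4\delta .
\end{equation}
The construction has one more parameter $h\in(0,\delta/4)$, which will be sent to $0$. The constants in $O(\cdot)$ depend on $(N,\eps,\delta)$ but not on $h$ or $\pi$. They are uniform for $m$ in a bounded set, which is fixed in Step 2.

\medskip
{\sl Step 1. Smoothing.} Let $\varrho$ be a smooth probability density with compact support in $(0,1)$. For a record of length $k<n$, set
\[
u^\flat(t,z,m):=\int_0^1u^+\big((t-hr)\vee t_k,z,m\big)\varrho(r)dr,\qquad t\in[t_k,T].
\]
This function is smooth in $t$ and $\Lambda$-Lipschitz in $z$. It satisfies \eqref{eq:ubound} and (b), (c) of Proposition \ref{prop:shape}. By concavity and \eqref{eq:ubound}, it is locally Lipschitz in $m$, uniformly in $(\pi,h)$. By (a),
\begin{equation}\label{eq:delay}
u^\flat(t_k,\cdot)=u^+(t_k,\cdot)\le u(t_k,\cdot),\qquad u^\flat(t,\cdot)\ge u(t,\cdot)-O(h)\quad\mbox{for }t\in(t_k,T].
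\end{equation}
For a record of length $n$, we set $u^\flat:=g$. In both cases, let
\[
w(t,x,m):=u^\flat(t,x,m)-\eps|m|^2+\tfrac\eps2|m-x|^2 .
\]

Assume now that $k<n$. Define $\bar w$ like $w$, but with $u^\flat$ mollified in $(z,m)$ by a kernel supported in the ball of radius $h$. Let $u^{\rm d}(t,x):=u^\flat(t,x,x)$, mollify it in $x$ in the same way, and subtract $\eps|x|^2$. Call the result $\phi$.

For $|x-\xi_k|\le3\delta$, the functions $\bar w$ and $\phi$ are smooth. For fixed $h$, their derivatives are locally bounded, uniformly in $\pi$. Moreover, $\bar w=w+O(h)$ and $\phi(t,x)=w(t,x,x)+O(h)$.

Property (c) gives $(m-z)\cdot\nabla_zu^\flat\le0$ almost everywhere, and $|\nabla_zu^\flat|\le\Lambda$. Together with (b), this implies
\begin{equation}\label{eq:wbar}
D^2_m\bar w\le-\eps I,\qquad (m-x)\cdot\nabla_x\bar w\le2\Lambda h-\eps|m-x|^2 .
\end{equation}

Property (c) also gives $u^{\rm d}(t,m)\le u^\flat(t,x,m)$ for $x,m\in B_\pi$, with equality at $m=x$. Hence every supergradient of $u^\flat(t,x,\cdot)$ at $x$ is a supergradient of $u^{\rm d}(t,\cdot)$ at $x$. In particular, $u^{\rm d}(t,\cdot)$ is concave. At its points of differentiability, its tangent plane dominates $u^\flat(t,x,\cdot)$ on all of $\R^d$. After mollification, we obtain $D^2\phi\le-2\eps I$ and
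\begin{align}
\phi(t,m)&\le w(t,x,m)-\tfrac\eps2|m-x|^2+O(h)\qquad\mbox{if }|m-\xi_k|\le3\delta,\label{eq:below}\\
\phi(t,x)+\nabla\phi(t,x)\cdot(m-x)&\ge w(t,x,m)-O(h).\label{eq:tangent}
\end{align}
Finally, let $|\beta|\le C_\eps$. We use (d) and (H2) when $t\ge t_k+h$, and (a) together with the concavity of $\phi$ otherwise. This gives
\begin{equation}\label{eq:super}
\partial_t\phi+\tfrac12\beta\beta^\top:D^2\phi+\vs_t(\hat\pi):\beta-\ell_t(\hat\pi)\le C_\eps\varpi(h)+O(1)\1_{\{t<t_k+h\}} .
\end{equation}

\medskip
{\sl Step 2. The deficit.} With $w$ associated to the current record, let
\[
D_t:=\sup_{m\in\R^d}\big(w(t,X_t,m)-A_t(m)\big).
\]
We will keep $D\le0$. Choose $Y_0$ so that $-P_0$ is a supergradient of $w(0,x_0,\cdot)$ at $x_0$. By \eqref{eq:delay}, $P_0$ does not depend on $h$. Set $V_0:=\psi(x_0)+w(0,x_0,x_0)+\Delta$, with $\Delta>0$ to be chosen. Then
\begin{equation}\label{eq:initial}
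D_0=-\Delta,\qquad V_0\le\psi_\eps(x_0)+u(\pi_0,0,x_0,x_0)+\Delta .
\end{equation}

We switch to the strategy of Lemma \ref{lem:exit} as soon as the record has length $n$ or $|P|$ reaches a level $p_*>|P_0|$. Let us check that its hypothesis \eqref{eq:safe} holds at that time, provided that $D\le0$.

If the record has length $n$, this follows from the definition of $g$, since $1+\|X_{t\wedge\cdot}\|\le2(1+\|\hat\pi\|)$ by \eqref{eq:close}. Otherwise, $X$ has stayed in a bounded set. By \eqref{eq:ubound},
\begin{equation}\label{eq:wbound}
\big|w(t,x,m)+\psi(m)-\tfrac\eps2|m-x|^2\big|\le C_\delta(1+|m|).
\end{equation}
So $A_t\ge w$ implies \eqref{eq:safe} for $|m|\ge m_1$, with $m_1$ depending only on $(N,\eps,\delta)$. For $|m|\le m_1$ and $|P_t|=p_*$, we have
\[
A_t(m)=A_t(m+P_t/|P_t|)+p_*\ge p_*-C_\delta .
\]
We fix $p_*$, independent of $h$, so large that \eqref{eq:safe} follows here too.

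By \eqref{eq:wbound}, for $|p|\le p_*+1$, the maximizers of $w+p\cdot m$ and of $\bar w+p\cdot m$ lie in a ball $\{|m|\le m_*\}$ that does not depend on $(\pi,h)$. Until the switch, only this ball matters for $D$. The estimates $O(\cdot)$ are taken on $\{|m|\le m_*+1\}$.

Between two recording times, the strategy has two phases. Either of them may be empty.

\medskip
{\sl Step 3. First phase.} Let
\[
U(t,x,p):=\max_m\big(\bar w(t,x,m)+p\cdot m\big).
\]
By \eqref{eq:wbar} and the implicit function theorem, the maximizer $m^*(t,x,p)$ is unique and smooth. Moreover, $\nabla_pU=m^*$ and $\nabla_xU=\nabla_x\bar w(t,x,m^*)$. Set
\[
r:=m^*-x,\qquad q:=-\nabla_xU,\qquad\eta:=2\sqrt{\Lambda h/\eps}.
\]
The first phase starts at $t_k$ and lasts as long as $|r(t,X_t,P_t)|>\eta$. In this region, $r\cdot q\ge\frac\eps2|r|^2$ by \eqref{eq:wbar}. We use
\[
\Theta:=I-\frac{rr^\top}{|r|^2}+\frac{qq^\top}{q\cdot r},\qquad c:=-Kr,
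\]
with a constant $K$ to be chosen. This is the BFGS matrix of quasi-Newton methods. It is symmetric, positive definite and satisfies $\Theta r=q$. Since $|r|\ge\eta$ and $(r,q)$ is bounded, $\Theta$ and $\Theta^{-1}$ are bounded and Lipschitz in the region considered, uniformly in $\pi$.

By It\^o's formula and \eqref{eq:P},
\begin{align*}
d\big(U(t,X_t,P_t)-A_t(0)\big)&=-q\cdot dX_t+r\cdot dP_t+\Xi_t\,dt\\
&=(\Theta r-q)\cdot dX_t+(\Xi_t-K|r|^2)dt=(\Xi_t-K|r|^2)dt .
\end{align*}
Here $\Xi$ collects $\partial_tU$, $\ell$ and the second order terms. It is bounded by a constant that depends on $h$ but not on $K$. We choose $K$ with $K\eta^2\ge\sup|\Xi|$. Then $U(t,X_t,P_t)-A_t(0)$ is non-increasing, and it differs from $D_t$ by $O(h)$. During this phase, therefore, $D_t\le D_{t_k}+O(h)$.

\medskip
{\sl Step 4. Second phase.} Let $\tau\ge t_k$ be the first time at which $|r|\le\eta$. For $|m-X_\tau|\le\delta/2$, inequality \eqref{eq:below} and the definition of $m^*$ give
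\begin{align*}
\phi(\tau,m)+P_\tau\cdot m&\le\bar w(\tau,X_\tau,m^*)+P_\tau\cdot m^*-\tfrac\eps2|m-X_\tau|^2+O(h)\\
&\le\phi(\tau,X_\tau)+P_\tau\cdot X_\tau-\tfrac\eps2|m-X_\tau|^2+O(\eta).
\end{align*}
The maximizer of the left-hand side is thus $X_\tau+\zeta$ with $|\zeta|=O(h^{1/4})$. For small $h$, it is interior, and $P_\tau=-\nabla\phi(\tau,X_\tau+\zeta)$. From $\tau$ until the next recording time, we use
\[
\Theta_t:=-D^2\phi(t,X_t+\zeta),\qquad c_t:=-\big(\partial_t\nabla\phi+\tfrac12D^3\phi[\alpha_t\alpha_t^\top]\big)(t,X_t+\zeta).
\]
Then $P_t=-\nabla\phi(t,X_t+\zeta)$ throughout, by It\^o's formula. Also, $\Theta\ge2\eps I$, so that $|\alpha|\le C_\eps$.

Set $e_t:=\phi(t,X_t+\zeta)-A_t(X_t)$. We have $e_\tau\le D_\tau+O(h^{1/4})$. By \eqref{eq:key} with $M=X$,
\[
de_t=\big(\partial_t\phi+\tfrac12\alpha_t\alpha_t^\top:D^2\phi+\vs_t(X):\alpha_t-\ell_t(X)\big)dt .
\]
By \eqref{eq:close} and \eqref{eq:super},
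\[
e_t\le e_\tau+C_\eps(\delta+\varpi(h))(t-\tau)+O(h).
\]
Now $A_t(m)=\phi(t,X_t+\zeta)+\nabla\phi(t,X_t+\zeta)\cdot(m-X_t)-e_t$. We apply \eqref{eq:tangent} at $(X_t+\zeta,m+\zeta)$ and use the Lipschitz continuity of $w$. This gives $D_t\le e_t+O(h^{1/4})$. In both phases, we have therefore shown that
\begin{equation}\label{eq:increment}
D_t\le D_{t_k}+C_\eps(\delta+\varpi(h))(t-t_k)+O(h^{1/4}).
\end{equation}

\medskip
{\sl Step 5. Conclusion.} At a recording time $t$, the record $\pi$ becomes $\pi'$. By \eqref{eq:delay} and \eqref{eq:DPP} for the recording move,
\[
u^\flat(\pi',t,X_t,m)\le u(\pi',t,X_t,m)\le u(\pi,t,X_t,m)\le u^\flat(\pi,t,X_t,m)+O(h).
\]
So $D$ increases by at most $O(h)$ at that time. There are at most $n$ recording times, and $n$ does not depend on $h$. Summing \eqref{eq:increment}, we get, until $T$ or the switch,
\[
D_t\le-\Delta+C_\eps(\delta+\varpi(h))+O(h^{1/4}).
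\]
If no switch occurs, \eqref{eq:delay}, $u\ge g$ and \eqref{eq:close} give
\[
V_T\ge w(T,X_T,X_T)+\psi(X_T)-D_T\ge\Phi(\hat\pi)-O(h)-D_T\ge\Phi(X)-\varpi(4\delta)-O(h)-D_T .
\]
Choose $\Delta:=\varpi(4\delta)+C_\eps(\delta+\varpi(h))+O(h^{1/4})$ with large enough constants. Then $D\le0$ until $T$ or the switch, and $V_T\ge\Phi(X)$ if there is no switch. If there is one, the same inequality follows from Step 2 and Lemma \ref{lem:exit}.

It remains to check admissibility. Before the switch, there are at most $2n$ phases. In each of them, $(\Theta,c)$ is a bounded Lipschitz feedback with $\Theta$ symmetric and uniformly positive, and the bounds do not depend on $\pi$. The feedback is universally measurable in the parameters $(\pi,\zeta)$, which are known when the phase starts. Since the filtration is complete, \eqref{eq:feedback} defines an admissible strategy, phase after phase. In view of \eqref{eq:initial}, letting $h\to0$ proves \eqref{eq:upper}. \hfill$\Box$

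\section{Absence of gap, uniqueness and examples}

\subsection{Proof of Theorem \ref{thm:second}}

(i) Fix $\beta$ and take $\nu\equiv j$. As $j\to\infty$, $\E\|Z-M\|\to0$ and $J(\beta,j)\to J_\circ(\beta)$. Hence $\vr=\vr_\infty\ge\vr_\circ$.

Conversely, let $(\beta,\nu)\in\Dc_N$ with $\|\beta\|_2\le C$. By Lemma \ref{lem:apriori}(i), $\max\chi_i(Z)\le\max\chi_i(M)$ for all $i$, and
\[
\E\int_0^T|M_t-Z_t|^2\,\mf(dt)\le C\sup_{s\le T}\int_s^Te^{-2N(t-s)}\mf(dt).
\]
The right-hand side tends to $0$ because $\mf$ has no atom, and the same holds for the Lebesgue measure. Since $\E|M_T-Z_T|\le1/N$, conditions \eqref{eq:sigma}-\eqref{eq:Phi} give $I(\beta,\nu)\le J_\circ(\beta)+o(1)$, uniformly as $N\to\infty$. Thus $\vr_\infty\le\vr_\circ$.

\medskip
(ii) Since $V_0\ge\vr\ge\vr_\circ$, it suffices to prove that $V_0\le\vr_\circ$. This is the elementary inequality of \cite{BT}, which we check for strong controls. Write $dX=\alpha(dW+\theta\,dt)$ with $\theta$ bounded, and let $\Q$ be the corresponding martingale measure. Then
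\[
V_0=\E^\Q\Big[\Phi(X)-\int_0^TG_t(X,X_t,\alpha_t)dt\Big].
\]
Take uniformly bounded step processes $\theta^j\to\theta$ in $L^2$. The process $W^j:=W+\int_0^\cdot\theta^j_t\,dt$ is a Brownian motion under a measure whose density converges in $L^2$ to that of $\Q$. Inverting interval by interval, we have $W=\Psi^j(W^j)$ for a non-anticipative map $\Psi^j$. So $\alpha$ is a control for $W^j$. Its martingale is $X+\int_0^\cdot\alpha(\theta^j-\theta)dt$, and its value $J_\circ$ tends to $V_0$.

\medskip
(iii) Let $(X,Y,V)$ and $(X',Y',V')$ correspond to two replicating strategies. We regard them as Borel functions of the Brownian path. By (ii), $V_0=V_0'=\vr_\circ$. We will couple two driving paths so that the two portfolios coincide.

{\sl Step 1.} Apply the construction in (ii) to the second strategy, and approximate the resulting controls by step processes. For each $N$, we get a non-anticipative map $\Psi_N$ and a step process $\beta$ with the following properties. The process $\beta$ is bounded uniformly in $N$, vanishes on $[T-\eta,T]$ for some $\eta\le1/N$, and satisfies $J_\circ(\beta)\ge\vr_\circ-1/N$. If $\Wt$ is the Brownian motion driving $M$ and $W':=\Psi_N(\Wt)$, then $W'-\Wt$ has a uniformly bounded derivative. As $N\to\infty$, the density of the law of $W'$ converges in $L^2$ to a positive limit, and
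\begin{equation}\label{eq:approx}
\E\Big[\|M-X'(W')\|^2+\int_0^T|\beta_t-\alpha'_t(W')|^2dt\Big]\to0 .
\end{equation}

{\sl Step 2.} Apply Lemma \ref{lem:steer}(ii) to the first strategy, with this $\beta$ and with $\nu=N$ on $[0,T-\eta)$. The number $\mathcal E:=\E^{\Q_j}\int_0^{T-\eta}|\rho_t|^2dt$ does not depend on $j$. By \eqref{eq:last} and the Lipschitz assumptions, replacing $X$ by $M$ costs at most $C\sqrt{\mathcal E}$ as $j\to\infty$. Hence $\iota N\mathcal E\le C/N+C\sqrt{\mathcal E}$, that is,
\[
\mathcal E\le C/N^2 .
\]

From now on, we work under the measure $\Q^N$ of Lemma \ref{lem:steer}(i) for $\nu=N\1_{[0,T-\eta)}$. The above bound gives $\E^{\Q^N}\int_0^T|\vartheta_t|^2dt\le C$. So $\Q^N$ has bounded relative entropy, and the densities of the laws of $W$ are uniformly integrable. As in Lemma \ref{lem:apriori}(i), and since $\eta\to0$, we have $\E^{\Q^N}\|\rho\|^2\to0$. It\^o's formula then gives
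\[
\E^{\Q^N}\int_0^T|\beta_t-\alpha_t|^2dt=\E^{\Q^N}|\rho_T|^2+2N\mathcal E\to0 .
\]
Thus \eqref{eq:approx} also holds for $(X,\alpha)(W)$.

{\sl Step 3.} Evaluate unprimed processes at $W$ and primed ones at $W'$. Under $\Q^N$, both $Y$ and $Y'$ are It\^o processes with coefficients bounded in $L^2$. Integration by parts and \eqref{eq:approx} show that $\int_0^TY\cdot d(M-X)$ and $\int_0^TY'\cdot d(M-X')$ tend to $0$ in $L^1$. So do $\Phi(X)-\Phi(X')$ and the difference of the terms $\frac12\int_0^Ta:fa\,dt$. Subtracting the two replication identities, we get
\[
\int_0^T(Y_t-Y'_t)\cdot dM_t\to0\quad\mbox{in }L^1 .
\]
The quadratic variation of this martingale therefore tends to $0$ in probability. Since $\alpha^{-1}$ is bounded, $\int_0^T|Y_t-Y'_t|^2dt\to0$ in probability.

Along a subsequence, the laws of $(W,W')$ converge to a coupling with absolutely continuous marginals. By uniform integrability and Lusin's theorem, the convergence extends jointly to Borel functions of $W$ and Borel functions of $W'$. Under the limit coupling, $(X,Y,\alpha)(W)=(X',Y',\alpha')(W')$ almost surely. By \eqref{eq:model},
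\[
W=\int_0^\cdot\sigma_t(X)^{-1}\big(dX_t-\mu_t(X,a_t)dt-f(X_t)dY_t\big),
\]
where the stochastic integrals are limits in probability of Riemann sums. The same formula holds for $W'$, so that $W=W'$. The law of $W'$ is equivalent to the Wiener measure. Hence $(X,Y)=(X',Y')$, $\P$-a.s. \hfill$\Box$

\subsection{The two examples}\label{sec:examples}

{\sl Example \ref{ex:fixing}.} Clearly, $\vr_\circ=x_0$. Let $R=M-Z$. By Lemma \ref{lem:apriori}(i), $\E|R_{t_1}|\le\|\beta-\sigma\|_2+\sigma/\sqrt{2N}$ on $\Dc_N$. Hence
\[
J(\beta,\nu)\le x_0+\|\beta-\sigma\|_2-\frac{\|\beta-\sigma\|_2^2}{2f}+\frac\sigma{\sqrt{2N}}\le x_0+\frac f2+\frac\sigma{\sqrt{2N}} .
\]

For the reverse inequality, we let $Z$ follow the running maximum of $M$ just before $t_1$, as in the extremal case of the inequality of Dubins and Schwarz \cite{DSc}. Outside $[t_1-s,t_1]$, take $\beta=\sigma$ and $\nu=j$. On this interval, take $\nu=j$ when $R>0$ and $\nu=N$ otherwise. Take $\beta=1/s$ there until $R$ reaches $-f$, and $\beta=0$ afterwards.

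For large $j$, this control belongs to $\Dc_N$. As $j\to\infty$, by the classical penalization of reflected diffusions, $-R$ converges on $[t_1-s,t_1]$ to a process that starts from $0$ and is reflected at $0$. It has volatility $\beta$, and its drift is bounded by $Nf$. It\^o's formula for its square gives $\E\int_{t_1-s}^{t_1}\beta_t^2dt\le f^2(1+2Ns)$. In particular, the level $f$ is reached before $t_1$ with probability tending to $1$ as $s\to0$. So $\E[Z_{t_1}]\to x_0+f$, while the penalty is asymptotically at most $f/2$. Hence $\vr=x_0+f/2$.

\medskip
{\sl Example \ref{ex:barrier}.} Let $\tau$ be the first time at which $M$ reaches $\lambda$. Then $\Phi(M)\le\lambda-M_{\tau\wedge T}$, so that $\vr_\circ\le\lambda$.

For the bound on $\vr$, let $M$ on $[0,s]$ be the martingale with terminal value $\frac f2\,{\rm sign}(W_s)$, and take $\nu=N$ there. Its volatility $\beta$ is non-negative, and $|Z|\le Nsf/2$ on $[0,s]$. After $s$, take $\beta=0$ and $\nu=j$. As $j\to\infty$ and $s\to0$, $\E[\Phi(Z)]\to f/4$. The penalty is at most $(f^2/4+\sigma^2T)/(2f)$. Theorem \ref{thm:main} gives $\vr\ge f/8-\sigma^2T/(2f)$.

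\appendix
\section{Appendix: A crude super-hedge}

The following strategy is used when the price has oscillated too often or the position has become too large.

\begin{lemma}\label{lem:exit}
For every $\eps\in(0,1\vee\kappa]$, there is a constant $C_*\ge1$ with the following property. Assume that an admissible strategy is given up to a stopping time $\tau\le T$, and that
\begin{equation}\label{eq:safe}
A_\tau(m)+\psi(m)\ge C_*(1+\|X_{\tau\wedge\cdot}\|)+\tfrac\eps4|m-X_\tau|^2\qquad\mbox{for all }m\in\R^d .
\end{equation}
Then it can be continued, with a symmetric gamma, into an admissible strategy that super-hedges $\Phi$.
\end{lemma}

\begin{proof}
Set $L:=128\,C_\Phi/\eps$ and $\eps_j:=2^{-j}\eps/16$ for $j\ge0$. Let $\tau_j$ be the first time after $\tau$ at which $|X-X_\tau|=2^jL$. We take $c=0$ and $\Theta_t=\lambda_tI$, where
\[
\lambda_t:=\frac\eps2-\sum_{j\ge0}\eps_j\big(1+\1_{\{t\ge\tau_j\}}\big)\in\Big[\frac\eps4,\frac\eps2\Big].
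\]
The coefficients \eqref{eq:feedback} are bounded, so only finitely many $\tau_j$ are smaller than $T$ and the strategy is well defined.

We have $P_t=P_\tau+\int_\tau^t\lambda_s\,dX_s$. We insert this in \eqref{eq:key} with $M=X$, and use
\[
2\int_s^T(X_t-X_s)\cdot dX_t=|X_T-X_s|^2-\int_s^T|\alpha_t|^2dt .
\]
All the $dt$ terms are bounded by $C_\eps$, so that
\[
A_T(X_T)\ge A_\tau(X_T)-\frac\eps4|X_T-X_\tau|^2+\sum_{j:\,\tau_j\le T}\frac{\eps_j}2\big(|X_T-X_\tau|^2+|X_T-X_{\tau_j}|^2\big)-C_\eps .
\]
The $j$-th term of the sum is at least $\frac{\eps_j}4(2^jL)^2=2C_\Phi2^jL$. Let $S:=\sup_{[\tau,T]}|X-X_\tau|$. If $S\ge L$, the largest $j$ in the sum satisfies $2^jL\ge S/2$. In all cases, the sum is at least $C_\Phi(S-L)$. By \eqref{eq:safe} at $m=X_T$,
\[
V_T\ge C_*(1+\|X_{\tau\wedge\cdot}\|)+C_\Phi(S-L)-C_\eps .
\]
For $C_*:=C_\Phi(1+L)+C_\eps$, the right-hand side is at least $C_\Phi(1+\|X\|)\ge\Phi(X)$.
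\end{proof}

\end{document}
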